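\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{prop}{Proposition}{\bfseries}{\itshape}
\spnewtheorem{conj}{Conjecture}{\bfseries}{\rmfamily}
\newcommand{\df}[1]{\emph{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}

\title{Asymptotically Optimal Queue Layouts\\ of Planar Posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Asymptotically Optimal Queue Layouts of Planar Posets}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Heath and Pemmaraju conjectured in 1997 that the queue number of a poset never exceeds its width $w$. For general posets this is now known to be far from true. For planar posets the conjecture is open, and the best known bounds on the maximum queue number have been $w$ from below and $3w-2$ from above. We prove that every planar poset of width $w$ has queue number at most $w+O(w^{3/4})$. Hence the conjecture holds asymptotically for planar posets, and their maximum queue number is $(1+o(1))w$. The linear extension that attains the bound removes small pieces at the bottom and at the top of the poset, orders these pieces randomly, and sweeps the remaining elements from left to right.
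\end{abstract}

% ============================================================
\section{Introduction}
% ============================================================

Given a total order $\prec$ of the vertices of a graph, an edge $(u,v)$ \df{nests} an edge $(x,y)$ if $u\prec x\prec y\prec v$. A \df{queue} is a set of edges none of which nests another. A \df{queue layout} is a vertex order together with a partition of the edges into queues, and the \df{queue number} of the graph is the least number of queues in such a layout~\cite{HR92}. For a directed acyclic graph, only topological orders are admitted.

Planarity has been a central theme in the study of queue layouts. Heath, Leighton and Rosenberg~\cite{HLR92} conjectured that undirected planar graphs have bounded queue number, and Dujmovi\'c et al.~\cite{DJMMUW20} proved this almost thirty years later. Once the order has to respect edge directions, no constant bound is possible, and one looks for bounds in terms of other parameters.

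Our subject is the queue number of a poset, which is the queue number of its directed cover graph; see Section~\ref{sec:prelim} for definitions. The natural parameter here is the \df{width}, the size of a largest antichain. Heath and Pemmaraju~\cite{HP97} showed that $w^2$ queues suffice for every poset of width $w$, and they expected much more to be true.

\begin{conj}[Heath and Pemmaraju~\cite{HP97}]\label{conj}
The queue number of a poset is at most its width.
\end{conj}

Knauer, Micek and Ueckerdt~\cite{KMU18} verified the case $w=2$. Alam et al.~\cite{ABGKP20} refuted the conjecture for every $w\ge3$ and lowered the general upper bound to $(w-1)^2+1$. Felsner, Ueckerdt and Wille~\cite{FUW21} then constructed posets that need $w^2/8$ queues, and Pupyrev~\cite{Pup22} found counterexamples of dimension two.

No \df{planar} counterexample is known, that is, none with a crossing-free Hasse diagram. For planar posets, Heath and Pemmaraju~\cite{HP97} proved an upper bound of $4w-1$. Knauer et al.~\cite{KMU18} reduced it to $3w-2$, confirmed the conjecture for planar posets with a least and a greatest element, and gave planar posets of width $w$ and queue number $w$. The planar case of Conjecture~\ref{conj} is posed as an open problem in both~\cite{ABGKP20} and~\cite{FUW21}, and the latter paper asks for the maximum queue number of planar posets of width $w$.

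\medskip\noindent\textbf{Our Contribution.}
We determine this maximum asymptotically, by closing the factor-three gap between the known bounds. The proof has three steps.

\medskip\noindent$(i)$~We analyze the \df{leftmost} linear extension, which sweeps a planar diagram from left to right. It needs only $w$ queues for all edges except those that wrap around a minimal or a maximal element (Section~\ref{sec:leftmost}). These exceptional edges can, however, double the number of queues.

\medskip\noindent$(ii)$~We introduce \df{staged} extensions. A planar separator splits the poset into a \df{core} with $O(w^{3/4})$ minimal and maximal elements, and small \df{pieces} that are placed before or after the core. The edges between the pieces and the core become long. We order the core so that the bulk of these long edges and the bulk of the core edges \emph{together} fit into $w$ queues (Theorem~\ref{thm:staged} in Section~\ref{sec:staged}).

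\medskip\noindent$(iii)$~We show that a random order of the pieces leaves only $O(w^{3/4})$ queues to be spent on all other edges. Thus every planar poset of width $w$ has queue number at most $w+O(w^{3/4})$ (Theorem~\ref{thm:main} in Section~\ref{sec:main}). By the lower bound of~\cite{KMU18}, the leading term is optimal. We do not prove the exact bound $w$.

\medskip
Several ingredients come from earlier work. Grouping edges by pairs of chains is due to Heath and Pemmaraju~\cite{HP97}. Knauer et al.~\cite{KMU18} complete a diagram to a graph with one source and one sink and pay for the edges that become transitive. They also use the leftmost extension, for a bound in terms of the height, and their ``gray edges'' are a forerunner of the diagonals in Lemma~\ref{lem:H}. The union bound in Lemma~\ref{lem:random} is the one used by Dujmovi\'c and Wood~\cite{DW04} for random vertex orders.

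% ============================================================
\section{Preliminaries}\label{sec:prelim}
% ============================================================

All posets are finite. We write $P$ both for a poset and for its set of elements, and $<$ for its order. An element $v$ \df{covers} $u$ if $u<v$ and no element lies strictly between them. The \df{cover graph} has an edge $(u,v)$, with \df{tail} $u$ and \df{head} $v$, for each such pair. An edge of an acyclic digraph is \df{transitive} if another directed path joins its tail to its head; a cover graph has no transitive edge. For $S\subseteq P$, let $\up S$ be the set of elements that are greater than or equal to some element of $S$, and define $\dn S$ symmetrically. The set $S$ is an \df{up-set} if $S=\up S$ and a \df{down-set} if $S=\dn S$. The \df{components} of $S$ are those of the subgraph it induces in the cover graph.

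A \df{linear extension} of $P$ is a topological order of its cover graph. A \df{rainbow} in a vertex order is a set of pairwise nested edges. For a fixed order, the least number of queues into which a set of edges can be partitioned equals the size of its largest rainbow~\cite{HR92}. We call a set of edges a \df{bundle} if its tails form a chain and its heads form a chain.

\begin{prop}[\cite{HP97}]\label{prp:bundle}
In every linear extension, a rainbow contains at most one edge of each bundle.
\end{prop}

Indeed, if $(u,v)$ nests $(x,y)$ within a bundle, then $u<x<y<v$, so $(u,v)$ is transitive.

A poset of width $w$ has at most $w$ minimal and at most $w$ maximal elements, and it is a union of $w$ chains~\cite{Di50}. Extending these chains to maximal ones, we obtain $w$ directed paths in the cover graph that contain all elements, each leading from a minimal to a maximal element. We fix them and call them the \df{covering paths}. They may share vertices and edges.

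A drawing of a digraph is \df{upward planar} if the edges are non-crossing curves that rise monotonically from tail to head. A poset is \df{planar} if its cover graph has such a drawing. We fix one and call it the \df{diagram}. In an upward planar drawing, the incoming edges of each vertex are ordered from left to right, and so are the outgoing ones. A \df{planar $st$-graph} is an embedded digraph that has an upward planar drawing, a single source $s$ and a single sink $t$. Two of its vertices are \df{incomparable} if no directed path joins them. The following facts are standard.

\begin{prop}[\cite{KR75,DT88}; see also~{\cite[Chapter~4]{DETT99}}]\label{prp:st}
Let $H$ be a planar $st$-graph.
\begin{enumerate}
\item[(a)] Every inner face is bounded by two directed paths, its \df{sides}, which share only their first vertex, the \df{bottom} of the face, and their last vertex, its \df{top}. Two consecutive outgoing (incoming) edges of a vertex enclose an inner face with that vertex as its bottom (top).
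\item[(b)] If $x$ and $y$ are interior vertices of different sides of an inner face, then inserting the edge $(x,y)$ into this face yields a planar $st$-graph.
\item[(c)] There is a topological order of $H$, the \df{leftmost order}, in which $x$ precedes $y$ whenever $x$ and $y$ are incomparable and $x$ lies to the left of a directed $s$--$t$ path through $y$.
\end{enumerate}
\end{prop}

We also need the following form of the planar separator theorem.

\begin{prop}[Lipton and Tarjan~\cite{LT80}]\label{prp:sep}
Let an $n$-vertex planar graph have non-negative vertex costs of sum at most $1$, and let $0<\varepsilon\le1$. Then one can delete $O(\sqrt{n/\varepsilon})$ vertices so that every remaining component has cost at most $\varepsilon$.
\end{prop}

% ============================================================
\section{Leftmost Linear Extensions}\label{sec:leftmost}
% ============================================================

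An edge $e=(u,v)$ of an upward planar drawing is \df{wrapping} if $u$ has another outgoing edge and $v$ has another incoming edge, and either both lie to the left of $e$ or both lie to the right of $e$. We first show that a diagram with few extremal elements has few wrapping edges.

\begin{lemma}\label{lem:complete}
Let $Q$ be a non-empty planar poset with $k_1$ minimal and $k_2$ maximal elements. The diagram of $Q$ is contained in a planar $st$-graph in which at most $2(k_1+k_2)$ edges of the diagram are transitive. Every wrapping edge of the diagram is among these.
\end{lemma}

\begin{proof}
Put a vertex $s$ below the diagram and a vertex $t$ above it, and treat the minimal elements one at a time. From such an element, move vertically down until the current drawing is met. Stop if a vertex is met, and otherwise run closely along the edge that is met down to its tail. If nothing is met, continue to $s$. This gives the element an incoming edge and creates no crossing. Symmetrically, give every remaining sink other than $t$ an outgoing edge. We obtain a planar $st$-graph with at most $k_1+k_2$ new edges.

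In this graph, a transitive edge is wrapping, because a second path between its endpoints stays on one side of it. Conversely, let $e=(u,v)$ be wrapping, say on its left. By Proposition~\ref{prp:st}(a), the face to the left of $e$ has bottom $u$ and top $v$. Hence $e$ is an entire side of this face, and the opposite side shows that $e$ is transitive. If $e$ belongs to the diagram, then the opposite side contains a new edge. A new edge lies on at most two faces, which gives the bound. Finally, a wrapping edge of the diagram remains wrapping when edges are added.
\qed\end{proof}

The next lemma allows an arbitrary planar $st$-graph around the diagram. We use this freedom in Section~\ref{sec:staged}.

\begin{lemma}\label{lem:antichain}
Let $H$ be a planar $st$-graph that contains the diagram of a poset $Q$ as an embedded subgraph, and let $\prec$ be the leftmost order of $H$. Let $R$ be a rainbow in $\prec$ whose edges belong to the diagram of $Q$ and are not wrapping in that diagram. Then one can choose one endpoint of each edge of $R$ so that the chosen elements form an antichain of $Q$.
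\end{lemma}

\begin{proof}
We use induction on $|R|$, the case $|R|\le1$ being trivial. Let $e=(u,v)$ be the outermost edge of $R$, and let $X$ be an antichain chosen for the other edges. Let $I$ be the set of vertices $z$ of $H$ with $u\prec z\prec v$, and fix a directed $s$--$t$ path $\Pi$ through $e$. No vertex of $\Pi$ belongs to $I$. Thus every vertex of $I$ lies to the left or to the right of $\Pi$, and a directed path with both ends in $I$ stays on one side.

We claim that $x\prec y$ whenever $x,y\in I$, $x$ is to the left of $\Pi$, and $y$ is to the right of $\Pi$. By the previous remark, $x$ and $y$ are incomparable in $H$. Take a directed $s$--$t$ path through $y$. The right boundary of its union with $\Pi$ is a directed $s$--$t$ path that passes through $y$ and has $x$ on its left. The claim follows from Proposition~\ref{prp:st}(c).

Since $X\subseteq I$, no element of $X$ is less than $u$ or greater than $v$ in $Q$. Assume to the contrary that neither $u$ nor $v$ can be added to $X$. Then $u<p$ and $q<v$ for some $p,q\in X$. Take directed paths from $u$ to $p$ and from $q$ to $v$ in the diagram of $Q$. Apart from $u$ and $v$, their vertices belong to $I$. So the first path leaves $u$ on the side of $\Pi$ that contains $p$, and the second one enters $v$ from the side that contains $q$. As $e$ is not wrapping, $p$ and $q$ are on different sides. The edges of $R$ for which $p$ and $q$ were chosen therefore lie on different sides, too. By the claim, one of them entirely precedes the other, so they are not nested; a contradiction.
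\qed\end{proof}

\begin{corollary}\label{cor:leftmost}
A planar poset of width $w$ whose diagram has $m$ wrapping edges has queue number at most $w+m$.
\end{corollary}

\begin{proof}
Take the leftmost order of the graph from Lemma~\ref{lem:complete}, restrict it to the poset, and apply Lemma~\ref{lem:antichain}.
\qed\end{proof}

Wrapping edges are a real obstacle for the leftmost order. Take two chains $x_1<\dots<x_p$ and $y_1<\dots<y_p$, and minimal elements $r_1,\dots,r_p$, where $r_j$ is covered by $x_j$ and by $y_{p+1-j}$. Above $y_p$, attach the planar poset $Q_p$ of~\cite{KMU18}, which has a least element, width $p$ and queue number $p$. The resulting poset has width $w=p+1$. It has a diagram with the $y$-chain and $Q_p$ on the left, in which $r_j$ is drawn between the two edges of $r_{j+1}$ and the edges $(r_j,x_j)$ reach the $x$-chain from the right. The leftmost order then contains $r_p,\dots,r_1,Q_p,x_1,\dots,x_p$ as a subsequence, and so it has a rainbow of size $2w-2$. The edges $(r_j,x_j)$ stop nesting one another if we move the elements $r_j$ to the front and reorder them. The next section applies this idea to an arbitrary planar poset.

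% ============================================================
\section{Staged Extensions}\label{sec:staged}
% ============================================================

From now on, $P$ is a planar poset of width $w\ge1$, and $T=\lceil\sqrt w\,\rceil$. We begin by grouping its edges, in the spirit of the linear bound in~\cite{HP97}.

\begin{lemma}\label{lem:bundles}
The edges of the diagram of $P$ can be partitioned into at most $7w$ bundles.
\end{lemma}

\begin{proof}
Replace each edge that lies on $j\ge1$ covering paths by $j$ parallel \df{strands}. A vertex $z$ that lies on $j$ covering paths then has $j$ incoming strands unless it is minimal, and $j$ outgoing strands unless it is maximal. Replace $z$ by a horizontal row of $j$ copies, and attach the $i$-th incoming and the $i$-th outgoing strand from the left to the $i$-th copy. An edge on no covering path is attached, at each of its ends, to the copy that carries a nearest strand in the left-to-right order. No crossing arises.

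The strands form $w$ vertex-disjoint directed paths that contain all copies, and each of them corresponds to a chain of $P$. Contracting these paths gives a planar graph, so at most $3w$ pairs of distinct paths are adjacent. Represent every edge of the diagram by itself or by one of its strands, and classify it by the ordered pair of paths that contain its tail and its head. There are at most $2\cdot3w+w$ non-empty classes, and each is a bundle.
\qed\end{proof}

Let $G$ be the planar $st$-graph that Lemma~\ref{lem:complete} provides for $P$. An edge of the diagram is \df{critical} if it is transitive in $G$. There are at most $4w$ critical edges. We refine the partition of Lemma~\ref{lem:bundles} by making each critical edge a bundle of its own. In what follows, ``bundle'' refers to one of the at most $11w$ sets of this partition.

We will twice partition a poset into \df{cells} as follows. Each minimal element starts its own cell, and every other element joins the cell of one of the elements that it covers. Thus a cell is connected in the cover graph and has a least element, which is a minimal element of the poset.

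\begin{lemma}\label{lem:select}
There are a set $S^-$ of minimal elements and a set $S^+$ of maximal elements of $P$, both of size $O(w/\sqrt T)$, with the following properties.
\begin{enumerate}
\item[(a)] For each component of $P\setminus\up S^-$, at most $T$ bundles have a tail in it.
\item[(b)] For each component of $P\setminus\dn S^+$, at most $T$ bundles have a head in it.
\end{enumerate}
\end{lemma}

\begin{proof}
By symmetry it suffices to construct $S^-$. Since the tails of a bundle form a chain, we can assign the bundle to a minimal element that is less than or equal to all its tails. Partition $P$ into cells and contract each of them. This gives a planar graph with at most $w$ vertices. The cost of a cell is the number of bundles assigned to its least element, divided by $11w$. By Proposition~\ref{prp:sep} with $\varepsilon=T/(11w)$, we can delete $O(w/\sqrt T)$ cells so that at most $T$ bundles are assigned to each remaining component. Let $S^-$ consist of the least elements of the deleted cells.

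Let $K$ be a component of $P\setminus\up S^-$. The deleted cells are contained in $\up S^-$, so $K$ lies within one remaining component of the contracted graph. Moreover, $K$ is a down-set. Hence a bundle with a tail in $K$ is assigned to an element of $K$, and there are at most $T$ such bundles.
\qed\end{proof}

We partition $P$ into the three sets
\[
A=P\setminus\up S^-,\qquad C=\up S^-\cap\dn S^+,\qquad B=\up S^-\setminus\dn S^+.
\]
Here $A$ is a down-set and $B$ is an up-set. We call $C$ the \df{core}, and the components of $A$ and of $B$ the \df{pieces}. Each piece of $A$ contains a minimal element of $P$ and each piece of $B$ contains a maximal one, so $A$ and $B$ have at most $w$ pieces each. By Lemma~\ref{lem:select}, at most $T$ bundles have a tail in a given piece of $A$, and at most $T$ bundles have a head in a given piece of $B$.

Every element between two elements of $C$ belongs to $C$. So the diagram of the poset $C$ is the part of the diagram of $P$ induced by $C$. Its minimal elements belong to $S^-$ and its maximal elements to $S^+$. We call the edges of this diagram \df{core edges}, and the word ``wrapping'' applied to a core edge always refers to the diagram of $C$. By Lemma~\ref{lem:complete},
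\begin{equation}\label{eq:wrap}
\text{the number of wrapping core edges is } O(w/\sqrt T).
\end{equation}

Every other edge lies within a piece, or is \df{entering} (from $A$ to $C$), \df{leaving} (from $C$ to $B$), or \df{bypassing} (from $A$ to $B$). We want the heads of entering edges to come early and the tails of leaving edges to come late. These goals can conflict in one configuration. A \df{corner} is an angle of the diagram at a core vertex $a$ that is formed by an entering edge $(x,a)$ and a leaving edge $(a,b)$ which are consecutive around $a$.

\begin{lemma}\label{lem:corner}
There is a set of \df{marked} edges that contains an edge of every corner and has the following property. After at most $2|S^-|$ marked edges are \df{set aside}, every piece is incident to at most two of the remaining marked edges.
\end{lemma}

\begin{proof}
Partition the poset $C$ into cells; there are at most $|S^-|$ of them. Call these cells and the pieces \df{nodes}. The nodes are disjoint and connected in the diagram.

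For each corner $(x,a),(a,b)$, place a new vertex in its angle. Join it to $a$, and join it to $x$ and $b$ by curves that run alongside the two edges. Each side of an edge is used by at most one corner, so the drawing stays planar. Now contract the nodes and keep only the new edges. We get a simple planar bipartite graph in which every corner is adjacent to three nodes: a piece of $A$, a cell, and a piece of $B$.

If $k\ge1$ corners have $n$ neighbors in total, then Euler's formula gives $3k\le2(k+n)-4$, and so $k\le2n$. By Hall's theorem, we can assign every corner to an adjacent node so that each node receives at most two corners. If a corner is assigned to a piece, mark its edge that is incident to this piece. If it is assigned to a cell, mark its entering edge and set this edge aside.
\qed\end{proof}

An edge is \df{regular} if it is entering or leaving and is neither critical nor marked. For every element $z$, fix a covering path $\pi(z)$ through $z$. Let $z^+$ be the successor of $z$ on $\pi(z)$ if $z$ is not maximal, and let $z^-$ be its predecessor if $z$ is not minimal. We write $x\le_H y$ if a digraph $H$ has a directed path, possibly of length zero, from $x$ to $y$.

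\begin{lemma}\label{lem:H}
There is a planar $st$-graph $H$ that contains all elements of $P$ as vertices and the diagram of $C$ as an embedded subgraph, such that
\begin{enumerate}
\item[(a)] $x\le_H y$ whenever $x\le y$ in $P$;
\item[(b)] $y\le_H x^+$ for every regular entering edge $(x,y)$;
\item[(c)] $b^-\le_H a$ for every regular leaving edge $(a,b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Subdivide twice every edge of $G$ that has its tail in $A$ or its head in $B$, unless it is regular. The result is a planar $st$-graph $G'$ in which the core edges are untouched. Since regular edges are not critical, no edge of $G'$ with its tail in $A$ or its head in $B$ is transitive.

Let $x\in A$ be non-maximal in $P$. Let $y_1,\dots,y_d$ be the heads of its outgoing edges in $G'$ from left to right, where $y_r$ lies on the possibly subdivided edge $(x,x^+)$. For $i<d$, the edges $(x,y_i)$ and $(x,y_{i+1})$ enclose a face with bottom $x$. Neither edge is transitive, so $y_i$ and $y_{i+1}$ are the first interior vertices of the two sides of this face. Insert into the face the \df{diagonal} $(y_i,y_{i+1})$ if $i<r$, and the diagonal $(y_{i+1},y_i)$ if $i\ge r$. Then every $y_i$ has a directed path to $y_r$, and thus to $x^+$.

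Symmetrically, let $b\in B$ be non-minimal in $P$. Let $a_1,\dots,a_d$ be the tails of its incoming edges in $G'$ from left to right, where $a_r$ lies on the possibly subdivided edge $(b^-,b)$. Insert a diagonal between $a_i$ and $a_{i+1}$ for each $i<d$, directed away from $a_r$. These diagonals join the last interior vertices of the two sides of a face with top $b$, and they give a directed path from $b^-$ to every $a_i$.

Let $H$ be $G'$ with all diagonals inserted. Properties (a)--(c) hold by construction, and it remains to show that $H$ is a planar $st$-graph. A face of $G'$ with one diagonal is covered by Proposition~\ref{prp:st}(b). A face with two diagonals has its bottom $x$ in $A$ and its top $b$ in $B$. Assume that one of its sides has a single interior vertex $a$. Since we subdivided twice, $a$ is not a subdivision vertex, and so $(x,a)$ and $(a,b)$ are regular edges. They are consecutive around $a$, so they form a corner with no marked edge; a contradiction. Hence both sides have at least two interior vertices. After the diagonal between the first interior vertices is inserted, the last interior vertices are still interior vertices of different sides of a face. Proposition~\ref{prp:st}(b) thus applies a second time.
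\qed\end{proof}

A \df{staged extension} of $P$ is a linear extension of the following form. It lists the pieces of $A$ one after another, then the core in the leftmost order of $H$, and then the pieces of $B$ one after another. Each piece is listed in an arbitrary linear extension of it. Elements of different pieces of $A$ are incomparable, and the same holds for $B$. Therefore every order of the pieces of $A$ and every order of the pieces of $B$ gives a staged extension.

\begin{theorem}\label{thm:staged}
In a staged extension of $P$, every rainbow that consists of regular edges and non-wrapping core edges has size at most $w$.
\end{theorem}

\begin{proof}
Let $R$ be such a rainbow, and let $\prec$ denote the staged extension. For core vertices, $y\le_H z$ implies $y\preceq z$. By Lemma~\ref{lem:antichain}, applied to $H$ and $C$, there is an antichain $X$ that consists of one endpoint of each core edge of $R$. The covering paths $\pi(z)$ with $z\in X$ are pairwise distinct. We assign a further covering path to each regular edge of $R$.

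An entering edge starts before and ends before every leaving edge, so $R$ does not contain edges of both kinds. Suppose first that its regular edges are entering, and assign $\pi(x)$ to the edge $(x,y)$. Assume that $(x,y)$ nests $(x',y')$ and $\pi(x)=\pi(x')$. Then $x<x'$, and Lemma~\ref{lem:H} gives
\[
y\le_H x^+\le_H x'\le_H y',
\]
which contradicts $y'\prec y$. Next, assume that $\pi(x)=\pi(z)$ for some $z\in X$. As $A$ is a down-set, $x<z$, and so $y\le_H x^+\le_H z$. But $(x,y)$ nests all core edges of $R$, because $x$ precedes the core. Hence $z\prec y$; a contradiction.

Suppose now that the regular edges of $R$ are leaving, and assign $\pi(b)$ to the edge $(a,b)$. If $(a,b)$ nests $(a',b')$ and $\pi(b)=\pi(b')$, then $a'\le_H b'\le_H b^-\le_H a$, contradicting $a\prec a'$. If $\pi(b)=\pi(z)$ for some $z\in X$, then $z\le_H b^-\le_H a$, although $(a,b)$ nests all core edges of $R$.

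In both cases, the edges of $R$ receive pairwise distinct covering paths, and so $|R|\le w$.
\qed\end{proof}

% ============================================================
\section{An Asymptotic Version of Conjecture~1}\label{sec:main}
% ============================================================

Theorem~\ref{thm:staged} holds for every order of the pieces. We now choose this order so as to take care of the remaining edges.

Consider a finite set of items that is partitioned into \df{groups}, where each item has a \df{value} in some totally ordered set. Given an order of the groups, call a set of items \df{descending} if, for any two of its items from different groups, the item in the earlier group has the strictly larger value.

\begin{lemma}\label{lem:random}
Let at most $N$ items be partitioned into groups of size at most $\tau$, and order the groups uniformly at random. The expected size of a largest descending set is at most $6\sqrt{N\tau}$.
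\end{lemma}

\begin{proof}
First consider $m\ge1$ items from distinct groups. Any $k$ of them form a descending set with probability at most $1/k!$. So for $k\ge2e\sqrt m$, a descending set of size $k$ exists with probability at most
\[
\binom mk\frac1{k!}\le\Big(\frac{e^2m}{k^2}\Big)^k\le4^{-k}.
\]
The expected size of a largest descending set among these items is thus at most $2e\sqrt m+1/3\le6\sqrt m$.

In general, let $D$ be the size of a largest descending set. Independently of the order, sample at most one item from each group, so that every item is sampled with probability exactly $1/\tau$. Let $m$ be the number of sampled items, and let $D'$ be the size of a largest descending set among them. For each fixed order, a largest descending set contains $D/\tau$ sampled items in expectation. Using the first paragraph and Jensen's inequality, we get
\[
\mathbb E[D]/\tau\le\mathbb E[D']\le6\,\mathbb E[\sqrt m\,]\le6\sqrt{N/\tau}.
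\]
Multiplying by $\tau$ proves the lemma.
\qed\end{proof}

Call an entering or leaving edge \df{irregular} if it is not regular and was not set aside in Lemma~\ref{lem:corner}.

\begin{lemma}\label{lem:rest}
There is a staged extension of $P$ in which every rainbow that consists of irregular and bypassing edges has size $O(\sqrt{wT})$.
\end{lemma}

\begin{proof}
Order the pieces of $A$ and the pieces of $B$ uniformly at random and independently. The order of the core does not depend on these choices. We bound the expected size of a largest rainbow separately for three kinds of edges.

Take the irregular entering edges as items. Group them by the piece that contains the tail, and let the value be the position of the head in the core. A group contains at most $T$ critical edges, since each of them is a bundle, and at most two further marked edges. There are at most $4w+2w$ items in total. Every rainbow is descending, so Lemma~\ref{lem:random} gives an expected size of $O(\sqrt{wT})$. The same holds for the irregular leaving edges, where we group by the piece of the head and take the position of the tail as the value.

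For the bypassing edges, take as items the at most $11w$ bundles that contain such an edge. The tails of a bundle that lie in $A$ form a chain, so they belong to a single piece of $A$, the \df{row} of the item. Likewise, its heads in $B$ belong to a single piece of $B$, its \df{column}. Every row and every column contains at most $T$ items. By Proposition~\ref{prp:bundle}, the edges of a rainbow belong to distinct items. From the outermost edge inwards, their rows weakly increase and their columns weakly decrease.

Split these items into two sets. An item belongs to the first set if its row is the earliest one that the rainbow uses in its column, and to the second set otherwise. In the first set, items in different rows are in different columns. So this set is descending if the rows are the groups and the columns are the values. Now consider an item of the second set. The rainbow has an item in the same column and an earlier row. Hence the column of our item is the latest one that the rainbow uses in its row. It follows that items of the second set in different columns are in different rows, so this set is descending if the columns are the groups and the rows are the values. We apply Lemma~\ref{lem:random} twice, each time conditioning on the order that defines the values, and obtain an expected size of $O(\sqrt{wT})$.

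Some outcome makes the sum of the three maximum rainbow sizes no larger than its expectation.
\qed\end{proof}

\noindent We are ready to prove the main result.

\begin{theorem}\label{thm:main}
Every planar poset of width $w$ has queue number at most $w+O(w^{3/4})$.
\end{theorem}

\begin{proof}
Take the staged extension of Lemma~\ref{lem:rest}. Every edge belongs to one of the following four classes, and we bound the size of a rainbow in each.
\begin{enumerate}
\item Regular edges and non-wrapping core edges. The bound is $w$ by Theorem~\ref{thm:staged}.
\item Wrapping core edges and edges that were set aside. By~\eqref{eq:wrap} and Lemmas~\ref{lem:select} and~\ref{lem:corner}, there are only $O(w/\sqrt T)$ such edges.
\item Edges within a piece. Each piece is listed consecutively, so a rainbow of such edges lies in a single piece. Its size is at most $T$ by Lemma~\ref{lem:select} and Proposition~\ref{prp:bundle}.
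\item Irregular and bypassing edges. The bound is $O(\sqrt{wT})$ by Lemma~\ref{lem:rest}.
\end{enumerate}
Hence every rainbow has size at most $w+O(w/\sqrt T+T+\sqrt{wT})$. For $T=\lceil\sqrt w\,\rceil$, this is $w+O(w^{3/4})$.
\qed\end{proof}

\noindent Together with the planar posets of width $w$ and queue number $w$ from~\cite{KMU18}, this gives the asymptotically exact answer.

\begin{corollary}
The maximum queue number of a planar poset of width $w$ is $(1+o(1))w$.
\end{corollary}

% ============================================================
\section{Conclusions}
% ============================================================

We showed that Conjecture~\ref{conj} is correct for planar posets up to a lower-order term, whereas for general posets it is off by a factor that is linear in the width~\cite{FUW21}. All steps of the proof are constructive, so a layout with $w+O(w^{3/4})$ queues can be computed from a diagram in expected polynomial time.

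Whether $w$ queues always suffice remains open. Our error term balances the size of the separator against the cost of the random order, and we have no reason to think that the exponent $3/4$ is optimal. A bound of $w+O(1)$, or a single planar poset that needs $w+1$ queues, would be a natural next step.

Another question is whether Theorem~\ref{thm:main} extends to posets whose cover graph is planar, or embeds in a fixed surface, without being upward planar. The main obstacle for our method is that such a poset can wind around a cylinder. It then has no leftmost order, and the diagonals of Lemma~\ref{lem:H} may close directed cycles.

\begin{thebibliography}{99}

\bibitem{ABGKP20}
Alam, J.M., Bekos, M.A., Gronemann, M., Kaufmann, M., Pupyrev, S.: Lazy queue layouts of posets. In: Graph Drawing and Network Visualization (GD 2020), pp. 55--68. Springer (2020). arXiv:2008.10336

\bibitem{DETT99}
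Di~Battista, G., Eades, P., Tamassia, R., Tollis, I.G.: Graph Drawing: Algorithms for the Visualization of Graphs. Prentice Hall (1999)

\bibitem{DT88}
Di~Battista, G., Tamassia, R.: Algorithms for plane representations of acyclic digraphs. Theor. Comput. Sci. 61, 175--198 (1988)

\bibitem{Di50}
Dilworth, R.P.: A decomposition theorem for partially ordered sets. Ann. of Math. 51(1), 161--166 (1950)

\bibitem{DJMMUW20}
Dujmovi\'c, V., Joret, G., Micek, P., Morin, P., Ueckerdt, T., Wood, D.R.: Planar graphs have bounded queue-number. J. ACM 67(4), Article 22 (2020)

\bibitem{DW04}
Dujmovi\'c, V., Wood, D.R.: On linear layouts of graphs. Discrete Math. Theor. Comput. Sci. 6(2), 339--358 (2004)

\bibitem{FUW21}
Felsner, S., Ueckerdt, T., Wille, K.: On the queue-number of partial orders. In: Graph Drawing and Network Visualization (GD 2021), pp. 231--241. Springer (2021). arXiv:2108.09994

\bibitem{HLR92}
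Heath, L.S., Leighton, F.T., Rosenberg, A.L.: Comparing queues and stacks as machines for laying out graphs. SIAM J. Discrete Math. 5(3), 398--412 (1992)

\bibitem{HP97}
Heath, L.S., Pemmaraju, S.V.: Stack and queue layouts of posets. SIAM J. Discrete Math. 10(4), 599--625 (1997)

\bibitem{HR92}
Heath, L.S., Rosenberg, A.L.: Laying out graphs using queues. SIAM J. Comput. 21(5), 927--958 (1992)

\bibitem{KR75}
Kelly, D., Rival, I.: Planar lattices. Canad. J. Math. 27(3), 636--665 (1975)

\bibitem{KMU18}
Knauer, K., Micek, P., Ueckerdt, T.: The queue-number of posets of bounded width or height. In: Graph Drawing and Network Visualization (GD 2018), pp. 200--212. Springer (2018). arXiv:1806.04489

\bibitem{LT80}
Lipton, R.J., Tarjan, R.E.: Applications of a planar separator theorem. SIAM J. Comput. 9(3), 615--627 (1980)

\bibitem{Pup22}
Pupyrev, S.: Queue layouts of two-dimensional posets. In: Graph Drawing and Network Visualization (GD 2022). Springer. arXiv:2208.12802

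\end{thebibliography}

\end{document}
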